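\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\DP}{\ensuremath{\mathrm{DP}}}
\newcommand{\ThetaTwo}{\ensuremath{\Theta_2^{\mathrm{p}}}}

\title{\bfseries Critical Graphs and the Limits of Neighborly Help}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
\textbf{Abstract.}
How hard is it to decide whether a graph is critical, that is, whether the removal of any one edge lowers its chromatic number? And is a minimum vertex cover easier to find if we are handed one for every subgraph with one edge fewer? Burjons, Frei, Hemaspaandra, Komm, and Wehner left both questions open. We answer them.

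We prove that recognizing critical graphs is complete for \ThetaTwo{} (parallel access to \NP). The same holds for vertex-critical graphs and for $\beta$-critical graphs, whose vertex cover number drops whenever an edge is removed. For all three problems, the best previous lower bound was \DP-hardness. The result for $\beta$-critical graphs persists at maximum degree three and any fixed lower bound on the girth. Our constructions also show that the chromatic number is \NP-hard to compute on graphs that are promised to be critical.

For the second question, we prove that finding a minimum vertex cover stays \NP-hard when minimum vertex covers of \emph{all} one-edge-deleted subgraphs are supplied. This fills the one open entry in the classification by Burjons et al.
\end{quote}

\section{Introduction and Related Work}

Section~\ref{sec:model} describes the problems that we study. Section~\ref{sec:related} reviews what is known about them and names the ideas that we borrow. Our results are listed in Section~\ref{sec:results}.

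\subsection{The Model and the Problems}\label{sec:model}

Burjons et al.~\cite{BFHKW} introduced the following model of \emph{neighborly help}. An algorithm has to solve an instance of an optimization problem, and it may ask an oracle for optimal solutions to instances that differ from the given one by a single local modification. It must succeed whichever optimal solutions the oracle returns. A problem is \NP-hard in this model if such an algorithm, running in polynomial time, would yield a polynomial-time algorithm for \textsc{3-Sat}.

The model is tied to the question of whether a local modification changes the optimum at all. We write $\chi$, $\alpha$, and $\beta$ for the chromatic number, the independence number, and the vertex cover number. A graph $G$ is
\begin{itemize}
\item \emph{critical} if $\chi(G-e)<\chi(G)$ for all edges $e$,
\item \emph{vertex-critical} if $\chi(G-v)<\chi(G)$ for all vertices $v$,
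\item \emph{$\beta$-critical} if $\beta(G-e)<\beta(G)$ for all edges $e$, and
\item \emph{$\beta$-vertex-critical} if $\beta(G-v)<\beta(G)$ for all vertices $v$.
\end{itemize}
A critical graph without isolated vertices is vertex-critical. Since $\alpha(G)+\beta(G)=|V(G)|$, a graph is $\beta$-critical exactly if every edge deletion raises $\alpha$; these graphs are also known as $\alpha$-critical graphs.

Each of the four recognition problems lies in \ThetaTwo, the class of languages decidable in polynomial time with one round of parallel queries to an \NP{} oracle~\cite{Wagner}. Indeed, one round suffices to determine $\chi$ and $\beta$ for a graph and all its one-edge-deleted and one-vertex-deleted subgraphs. The class \DP{} of differences of two \NP{} sets is contained in \ThetaTwo. Completeness always refers to polynomial-time many-one reductions, and all graphs are finite and simple.

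\subsection{Related Concepts}\label{sec:related}

\paragraph{Minimality.}
If the target value of the graph number is specified, then criticality becomes a minimality problem and lies in \DP. Papadimitriou and Wolfe~\cite{PW} proved that minimal unsatisfiability is \DP-complete and derived the same for a minimality version of Vertex Cover. For every fixed $k\ge3$, recognizing the minimal graphs that are not $k$-colorable is \DP-complete as well. This is due to Cai and Meyer~\cite{CM} for vertex deletion and to Burjons et al.~\cite[Theorem~8]{BFHKW} for edge deletion. Our starting point, Theorem~\ref{thm:pre}, adapts the selector variables of Papadimitriou and Wolfe.

\paragraph{Criticality.}
Critical graphs have been studied since the work of Dirac~\cite{Dirac}. Without a specified target value, only one of our four recognition problems had been classified: Burjons et al.~\cite[Theorem~15]{BFHKW} showed that $\beta$-vertex-criticality is \ThetaTwo-complete. They placed the other three between \DP-hardness and membership in \ThetaTwo{} and left their exact complexity open~\cite[Theorem~9 and Section~4]{BFHKW}. We know of no later progress on these gaps. Spakowski~\cite{Spakowski} recently arrived at the same gap for the domatic number.

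\paragraph{Stability.}
A graph is stable if no deletion changes the graph number. Frei, Hemaspaandra, and Rothe~\cite{FHR} proved \ThetaTwo-completeness for many stability problems, including those for $\chi$ and $\beta$ under edge deletion. They use a principle of Chang and Kadin~\cite{CK}: a $\mathrm{coDP}$-hard language into which arbitrarily long conjunctions of its own instances can be efficiently encoded is \ThetaTwo-hard. We follow the same outer strategy. Conjunctions are easy for criticality, so our work lies in treating a single pair of formulas.

\paragraph{Built-in solutions.}
To prove hardness in their model, Burjons et al.\ construct hard instances for which all answers of the oracle can be computed in polynomial time. We use this method too. They explain why the known construction for Vertex Cover does not suffice under edge deletion: it provides small covers of the neighbors, but these covers need not be optimal~\cite[Section~4]{BFHKW}.

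\subsection{Results}\label{sec:results}

Table~\ref{tab:results} compares our main results with the previous bounds.

\begin{table}[ht]
\centering\small
\caption{The problems left open by Burjons et al.~\cite{BFHKW} and their complexity.}\label{tab:results}
\medskip
\begin{tabular}{llll}
\toprule
Problem & Previously & This paper & \\
\midrule
Criticality & \DP-hard, in \ThetaTwo & \ThetaTwo-complete & Theorem~\ref{thm:chi}\\
Vertex-criticality & \DP-hard, in \ThetaTwo & \ThetaTwo-complete & Theorem~\ref{thm:chi}\\
$\beta$-criticality & \DP-hard, in \ThetaTwo & \ThetaTwo-complete & Theorem~\ref{thm:beta}\\
\midrule
Vertex Cover with two or more & open & \NP-hard & Theorem~\ref{thm:help}\\
queries under edge deletion & & & \\
\bottomrule
\end{tabular}
\end{table}

The first three results imply that none of these recognition problems is in \DP, or in any other level of the Boolean hierarchy, unless the polynomial hierarchy collapses~\cite{Kadin}. Corollary~\ref{cor:sparse} extends the result for $\beta$-criticality to graphs of maximum degree three and large girth.

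The new ingredient in these proofs is a graph that is critical in two different situations. From two formulas, we build a graph that is critical if both are satisfiable and also, with a different graph number, if neither is. In the mixed cases it is not critical. A reduction that aims at one specified graph number cannot have this behavior. Feeding in the same formula twice shows that computing $\chi$ on critical graphs and computing $\beta$ on $\beta$-critical graphs are both \NP-hard (Corollaries~\ref{cor:chi} and~\ref{cor:beta}).

For the last result, we build a graph in which no two independent sets of the target size differ by the exchange of a single vertex. This makes the built-in solutions for the neighbors optimal.

\section{Preprocessing \textsc{3-Sat}}\label{sec:pre}

All our reductions begin with the same normal form, in which variables may have more than two values. Let $[q]=\{1,\dots,q\}$. A \emph{literal} is a condition $v=c$, where $v$ is a variable and $c\in[q]$. A \emph{nogood} is a set of literals on distinct variables, and an assignment \emph{violates} it if it makes all these literals true. A \emph{system} over $[q]$ consists of finitely many variables and nogoods. A \emph{solution} is an assignment that violates no nogood.

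\begin{theorem}\label{thm:pre}
Fix $q\ge2$, $r\ge1$, and sets $R_0\subseteq R_1\subseteq[q]^r$. Given a \textsc{3-CNF} formula $\Phi$, we can construct in polynomial time a system over $[q]$ with distinguished \emph{output variables} $x_1,\dots,x_r$, and a partial assignment $\tau_N$ for each nogood $N$, such that the following hold.
\begin{enumerate}
\item[(a)] The set of tuples that solutions assign to $(x_1,\dots,x_r)$ is $R_1$ if $\Phi$ is satisfiable and $R_0$ otherwise.
\item[(b)] Each $\tau_N$ sets at most one output variable, and every total assignment extending $\tau_N$ violates $N$ and no other nogood.
\item[(c)] Every variable occurs in a nogood, and every nogood has at least two literals.
\end{enumerate}
\end{theorem}

The proof is given in Appendix~\ref{app:pre}. It first writes down a system with property~(a) and then applies a many-valued version of the reduction of Papadimitriou and Wolfe~\cite[Lemma~1]{PW}. The bound on the output variables in~(b) will let us attach the resulting gadgets to one another.

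Two formulas are \emph{equisatisfiable} if both or neither of them are satisfiable. The next lemma is the form of the Chang--Kadin principle that we need.

\begin{lemma}\label{lem:pairs}
Given a nonempty list of pairs of \textsc{3-CNF} formulas, it is \ThetaTwo-hard to decide whether every pair is equisatisfiable.
\end{lemma}

\begin{proof}
Spakowski and Vogel~\cite[Theorem~12]{SV} proved that it is \ThetaTwo-complete to decide, given graphs $G$ and $H$, whether $\beta(G)\le\beta(H)$. For $k=0,\dots,|V(H)|$, use the Cook--Levin theorem to build a formula $\Phi_k$ that is satisfiable exactly if $\beta(H)\le k$, and a formula $\Psi_k$ that is satisfiable exactly if both $\beta(G)\le k$ and $\beta(H)\le k$. If $\beta(G)\le\beta(H)$, then every pair $(\Phi_k,\Psi_k)$ is equisatisfiable. Otherwise the pair with $k=\beta(H)$ is not.
\end{proof}

\section{Colorability}\label{sec:col}

We first turn a formula into a graph with four special vertices. Satisfiability saves one color on these vertices, and the deletion of an arbitrary edge saves three. A $k$-coloring is a proper coloring with at most $k$ colors.

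\begin{lemma}\label{lem:colblock}
Given a \textsc{3-CNF} formula $\Phi$, we can construct in polynomial time a graph $D$ and a set $X$ of four of its vertices with the following properties, where $\sigma=1$ if $\Phi$ is satisfiable and $\sigma=0$ otherwise.
\begin{enumerate}
\item[(a)] The graph $D$ has no isolated vertex and contains a $K_4$ that is disjoint from $X$.
\item[(b)] Every $4$-coloring of $D$ uses at least $4-\sigma$ colors on $X$. For each $x\in X$, some $4$-coloring uses exactly $4-\sigma$ colors on $X$ and gives no other vertex of $X$ the color of $x$.
\item[(c)] For every edge $e$, the graph $D-e$ has a $4$-coloring that is constant on $X$.
\end{enumerate}
\end{lemma}

We obtain $D$ from Theorem~\ref{thm:pre} by representing each nogood by a tree whose vertices have degree four in $D$; see Appendix~\ref{app:colblock}. The main construction combines five such graphs. Recall that the \emph{join} $G_1+G_2$ is the disjoint union together with all edges between $G_1$ and $G_2$, and that $\chi(G_1+G_2)=\chi(G_1)+\chi(G_2)$.

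\begin{lemma}\label{lem:colpair}
Given \textsc{3-CNF} formulas $\Phi$ and $\Psi$, we can construct in polynomial time a graph $G$ without isolated vertices such that the following hold.
\begin{enumerate}
\item[(a)] If both formulas are satisfiable, then $G$ is critical and $\chi(G)=22$.
\item[(b)] If neither formula is satisfiable, then $G$ is critical and $\chi(G)=23$.
\item[(c)] Otherwise, $G$ has a vertex $t$ with $\chi(G-t)=\chi(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:colblock} twice to $\Phi$ and three times to $\Psi$. This gives disjoint \emph{blocks} $D_1,\dots,D_5$ with sets $X_i$ and values $\sigma_i$. Let $W=D_1+\dots+D_5$ and $X=X_1\cup\dots\cup X_5$. The graph $G$ consists of $W$, a clique $J$ of nine new vertices, and all edges between $J$ and $X$. Put $s=\sigma_1+\dots+\sigma_5$. Then $s=5$ in case~(a), $s=0$ in case~(b), and $s\in\{2,3\}$ in case~(c).

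Consider a coloring of $W$ from a given supply of colors, and call a color \emph{spare} if it does not appear on $X$. The coloring extends to $G$ exactly if at least nine colors are spare. For $t\in J$, it extends to $G-t$ exactly if at least eight are spare.

\medskip\noindent\emph{Lower bounds.}
Suppose that the supply has $20+m$ colors. The blocks use disjoint sets of at least four colors each, so the set $P$ of indices of blocks using more than four colors has $|P|\le m$. At least $4-\sigma_i$ colors appear on $X_i$ if $i\notin P$, and at least one appears if $i\in P$. Hence the number of spare colors is at most
\[
20+m-|P|-\sum_{i\notin P}(4-\sigma_i)\;=\;m+3|P|+\sum_{i\notin P}\sigma_i .
\]
For $m=1$, this is at most $4+\min(s,4)\le8$, so $\chi(G)\ge22$ in all cases. For $m=1$ and $s\le3$, it is at most $7$, so in case~(c) we have $\chi(G-t)\ge22$ for every $t\in J$. For $m=2$ and $s=0$, it is at most $8$, so $\chi(G)\ge23$ in case~(b).

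\medskip\noindent\emph{Ways to color a block.}
For the upper bounds, we give each block its own colors and use three kinds of colorings.
\begin{itemize}
\item A \emph{plain} coloring of $D_i$ has four colors, of which $\sigma_i$ are spare. It is provided by Lemma~\ref{lem:colblock}(b).
\item A \emph{reduced} coloring of $D_i-e$ or $D_i-v$ has four colors, of which three are spare. It exists for every edge $e$ by Lemma~\ref{lem:colblock}(c), and hence for every vertex $v$, since no vertex is isolated.
\item An \emph{extended} coloring of $D_i$ has five colors, of which four are spare. To get one, choose $v\notin X_i$, take a reduced coloring of $D_i-v$, and give $v$ a fifth color.
\end{itemize}

\noindent\emph{Case \textup{(c)}.}
Choose a block with $\sigma_i=1$. Give two other blocks extended colorings and the remaining three blocks plain ones. This uses $22$ colors, and at least $4+4+1=9$ are spare. Thus $\chi(G)=\chi(G-t)=22$ for $t\in J$.

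\medskip\noindent\emph{Cases \textup{(a)} and \textup{(b)}.}
Now all $\sigma_i$ have the same value $\sigma$. Put $m=2-\sigma$. We have shown that $\chi(G)>20+m$. It suffices to color $G-e$ with $20+m$ colors for every edge $e$, because this proves both criticality and $\chi(G)=21+m$.

A \emph{base coloring} of $W$ is extended on any $m$ blocks and plain on the others. It has $20+m$ colors, of which $4m+(5-m)\sigma=8$ are spare. There are four kinds of edges.
\begin{enumerate}
\item The edge $e$ lies in $J$. Take a base coloring and let the endpoints of $e$ share a color. The eight spare colors then suffice for $J$.
\item The edge $e$ joins $t\in J$ to $x\in X_i$. Take a base coloring that is plain on $D_i$ and in which no other vertex of $X_i$ has the color of $x$. Give this color to $t$, and give the spare colors to the rest of $J$.
\item The edge $e$ lies in $D_i$. Take a base coloring that is plain on $D_i$, and replace it there by a reduced coloring of $D_i-e$. This leaves $8-\sigma+3\ge9$ spare colors.
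\item The edge $e$ joins $v\in V(D_i)$ to $v'\in V(D_j)$, where $i\ne j$. Use reduced colorings of $D_i-v$ and $D_j-v'$, and give $v$ and $v'$ one common new color. Among the other three blocks, let $m-1$ be extended and $4-m$ be plain. This uses $8+1+12+(m-1)=20+m$ colors. At least $6+4(m-1)+(4-m)\sigma$ of them are spare, which is $9$ if $\sigma=1$ and $10$ if $\sigma=0$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:chi}
Recognizing critical graphs and recognizing vertex-critical graphs are both \ThetaTwo-complete.
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec:model}. For hardness, we reduce from the problem in Lemma~\ref{lem:pairs}. Apply Lemma~\ref{lem:colpair} to each pair, and let $F=G_1+\dots+G_n$ be the join of the resulting graphs. It has no isolated vertex.

Suppose that all pairs are equisatisfiable. Then each $G_i$ is critical and vertex-critical. Deleting an edge inside some $G_i$ lowers $\chi(F)$ by additivity. For an edge between $v\in V(G_i)$ and $v'\in V(G_j)$ with $i\ne j$, take an optimal coloring of $F$ in which $v$ and $v'$ each have a color of their own. Once the edge is deleted, these two colors can be merged. So $F$ is critical and vertex-critical.

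If some pair is not equisatisfiable, then Lemma~\ref{lem:colpair}(c) and additivity give a vertex $t$ with $\chi(F-t)=\chi(F)$. For any edge $e$ at $t$, the graph $F-e$ contains $F-t$, so $\chi(F-e)=\chi(F)$ as well. Thus $F$ is neither vertex-critical nor critical.
\end{proof}

\begin{corollary}\label{cor:chi}
Given a graph that is promised to be critical and to have chromatic number $22$ or $23$, it is \NP-hard to decide which value it has.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:colpair} with $\Psi=\Phi$.
\end{proof}

\section{Vertex Cover}\label{sec:vc}

This section treats neighborly help first and $\beta$-criticality second. We work with independent sets, the complements of vertex covers. A set of vertices \emph{spans} an edge if it contains both endpoints.

\begin{definition}
A \emph{partitioned graph} is a graph together with a partition of its vertices into cliques, called \emph{parts}. An edge between different parts is a \emph{cross edge}. A \emph{transversal} contains exactly one vertex of each part, and a \emph{witness} for a cross edge $e$ is a transversal that spans $e$ and no other edge. A partitioned graph is \emph{witnessed} if every part contains an endpoint of a cross edge and a witness is given for every cross edge.
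\end{definition}

We translate systems into partitioned graphs as in the textbook reduction to Vertex Cover~\cite{GJ}.

\begin{lemma}\label{lem:encode}
Fix $r\ge1$ and $R_0\subseteq R_1\subseteq[2]^r$. Given a \textsc{3-CNF} formula $\Phi$, we can construct in polynomial time a witnessed partitioned graph $H$, with at least two vertices in each part, and \emph{terminals} $t_1,\dots,t_r$ in distinct parts such that the following hold.
\begin{enumerate}
\item[(a)] Each given witness contains at most one terminal.
\item[(b)] Let $R=R_1$ if $\Phi$ is satisfiable and $R=R_0$ otherwise. For $S\subseteq[r]$, there is an independent transversal avoiding $\{t_i\mid i\in S\}$ exactly if some tuple in $R$ has the entry $2$ at all positions in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the system of Theorem~\ref{thm:pre} with $q=2$. For each variable $v$, create a part $\{(v,1),(v,2)\}$. For each nogood $N$, create a part $\{(N,\ell)\mid \ell\in N\}$. If $\ell\in N$ is the literal $v=c$, join $(N,\ell)$ to $(v,c)$. Let $t_i=(x_i,1)$. By Theorem~\ref{thm:pre}(c), every part has at least two vertices and meets a cross edge.

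A transversal chooses an assignment and one literal from each nogood. It is independent exactly if all chosen literals are false under the assignment. So the assignments chosen by independent transversals are precisely the solutions, and (b) follows from Theorem~\ref{thm:pre}(a).

To get a witness for the cross edge at $(N,\ell)$, extend $\tau_N$ by giving all unset variables the value $2$. Choose $\ell$ from $N$ and a false literal from every other nogood. By Theorem~\ref{thm:pre}(b), this is possible and the witness contains at most one terminal.
\end{proof}

Witnesses take care of the cross edges only. The following operation deals with all remaining edges at once. The \emph{completion} $\widehat H$ of a partitioned graph $H$ has, for each part $Q$, a new vertex $w_Q$ adjacent to all of $Q$. It also has one new vertex $z$ adjacent to all the $w_Q$.

\begin{lemma}\label{lem:complete}
Let $H$ be a witnessed partitioned graph with $k-1$ parts.
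\begin{enumerate}
\item[(a)] We have $\alpha(\widehat H)\le k$. The independent sets of size $k$ are exactly the sets $I\cup\{z\}$, where $I$ is an independent transversal of $H$. The vertices $w_Q$ form an independent set of size $k-1$.
\item[(b)] For every edge $e$ of $\widehat H$, we can compute in polynomial time a set $I_e$ of $k$ vertices that spans $e$ and no other edge. Moreover, $I_e\cap V(H)$ is contained in a given witness or in a single part.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $Q\cup\{w_Q\}$ and $\{z\}$ partition $\widehat H$ into $k$ cliques. An independent set of size $k$ meets each of them, so it contains $z$ and hence no $w_Q$. This gives (a).

If $e$ is a cross edge of $H$, add $z$ to its witness. If $e=\{z,w_Q\}$, take the witness of a cross edge that meets $Q$, replace its vertex in $Q$ by $w_Q$, and add $z$. If $e$ lies within $Q\cup\{w_Q\}$, take both endpoints of $e$ and the $k-2$ vertices $w_P$ with $P\ne Q$.
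\end{proof}

The set $I_e$ is independent in $\widehat H-e$, but it need not be maximum. We now modify $H$ so that it always is.

\begin{lemma}\label{lem:help}
Given a \textsc{3-CNF} formula $\Phi$, we can compute in polynomial time a graph $G$, an integer $k$, and a maximum independent set of $G-e$ for every edge $e$, such that $\alpha(G)=k$ if $\Phi$ is satisfiable and $\alpha(G)=k-1$ otherwise.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:encode} with $r=1$, $R_0=\emptyset$, and $R_1=[2]$. The resulting graph $H$ has an independent transversal exactly if $\Phi$ is satisfiable.

We define a partitioned graph $H^*$. For each part $Q$ of $H$, it has a part $Q^\circ=Q\cup\{o_Q\}$, where $o_Q$ is new, and a part $Q'=\{a'\mid a\in Q\}$ of copies. It has one further part $Y=\{y_0\}\cup\{y_a\mid a\in V(H)\}$. Its cross edges are
\begin{enumerate}
\item the cross edges of $H$,
\item $\{y_0,o_Q\}$ for each part $Q$,
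\item $\{a,b'\}$ for each part $Q$ and all distinct $a,b\in Q$,
\item $\{y_a,a'\}$ for each $a\in V(H)$, and
\item $\{y_a,b\}$ for each part $Q$, each $a\in Q$, and each $b\in Q^\circ\setminus\{a\}$.
\end{enumerate}
For a transversal $I$ of $H$, let $I^*=\{y_0\}\cup I\cup\{a'\mid a\in I\}$.

\medskip\noindent\emph{Independent transversals of $H^*$.}
Suppose that an independent transversal contains some $y_a$. The edges of type~5 force it to contain $a$, and those of type~3 then force it to contain $a'$. This spans an edge of type~4, a contradiction. So it contains $y_0$, and hence no $o_Q$. By the edges of types~1 and~3, it equals $I^*$ for an independent transversal $I$ of $H$. Conversely, every such $I^*$ is independent. In particular, any two distinct independent transversals of $H^*$ differ in at least two parts, namely in some $Q^\circ$ and in $Q'$.

\medskip\noindent\emph{Witnesses in $H^*$.}
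Every part of $H^*$ meets a cross edge. For an edge of type~1 with witness $I$ in $H$, use $I^*$. For $\{y_0,o_Q\}$, let $I$ be the witness of a cross edge of $H$ that meets $Q$, and replace the vertex of $I^*$ in $Q$ by $o_Q$. For an edge of type 3, 4, or~5 with $a\in Q$, choose the vertices from $Y$, $Q^\circ$, and $Q'$ as follows; here $b\in Q\setminus\{a\}$, and in the last column $b$ is arbitrary.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Edge & $\{a,b'\}$ & $\{y_a,a'\}$ & $\{y_a,b\}$ & $\{y_a,o_Q\}$\\
Chosen vertices & $y_a,\,a,\,b'$ & $y_a,\,a,\,a'$ & $y_a,\,b,\,b'$ & $y_a,\,o_Q,\,b'$\\
\bottomrule
\end{tabular}
\end{center}
Each triple spans only the required edge. For every part $P\ne Q$ of $H$, add $o_P$ and any vertex of $P'$. These vertices have no neighbor in the transversal. Hence $H^*$ is witnessed.

\medskip\noindent\emph{Optimality.}
Let $G$ be the completion of $H^*$, and let $k-1$ be the number of parts of $H^*$. Lemma~\ref{lem:complete}(a) shows that $\alpha(G)$ is as claimed. For every edge $e=\{u,v\}$, Lemma~\ref{lem:complete}(b) gives an independent set $I_e$ of size $k$ in $G-e$. Suppose that $G-e$ had an independent set $A$ of size $k+1$. Since $\alpha(G)\le k$, it would contain $u$ and $v$. Then $A\setminus\{u\}$ and $A\setminus\{v\}$ would be independent sets of size $k$ in $G$. By Lemma~\ref{lem:complete}(a), removing $z$ from them would leave two independent transversals of $H^*$ that differ in exactly one part. We have seen that this is impossible, so $I_e$ is maximum.
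\end{proof}

\begin{theorem}\label{thm:help}
It is \NP-hard to find a minimum vertex cover of a graph $G$ even if a minimum vertex cover of $G-e$ is supplied for every edge $e$.
\end{theorem}

\begin{proof}
Given $\Phi$, construct the graph $G$ of Lemma~\ref{lem:help} and supply the complements of the computed independent sets. A minimum vertex cover of $G$ has size $|V(G)|-k$ exactly if $\Phi$ is satisfiable.
\end{proof}

We turn to $\beta$-criticality. As for Colorability, we first build a block whose behavior toward the rest of the graph depends on a formula.

\begin{lemma}\label{lem:vcblock}
Fix $\kappa\in\{2,3\}$. Given a \textsc{3-CNF} formula $\Phi$, we can construct in polynomial time a graph $B$ with six terminals and an integer $k$ with the following properties. Let the \emph{capacity} of $B$ be $\kappa$ if $\Phi$ is satisfiable and $1$ otherwise.
\begin{enumerate}
\item[(a)] For every set $S$ of terminals, $\alpha(B-S)=k$ if $|S|$ is at most the capacity, and $\alpha(B-S)=k-1$ otherwise.
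\item[(b)] For every edge $e$, some set $I_e$ of $k$ vertices spans only $e$ and contains at most one terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0$ and $R_1$ consist of the tuples in $[2]^6$ with at most one and at most $\kappa$ entries equal to $2$, respectively. Let $B$ be the completion of the graph $H$ from Lemma~\ref{lem:encode}, and let $k-1$ be the number of parts of $H$. Property~(a) follows from Lemmas~\ref{lem:encode}(b) and~\ref{lem:complete}(a). Property~(b) follows from Lemma~\ref{lem:complete}(b), since neither a given witness nor a part contains two terminals.
\end{proof}

\begin{lemma}\label{lem:vcpair}
Given \textsc{3-CNF} formulas $\Phi$ and $\Psi$, we can construct in polynomial time a graph $G$ and an integer $K$ such that the following hold.
\begin{enumerate}
\item[(a)] If both formulas are satisfiable, then $G$ is $\beta$-critical and $\alpha(G)=K-1$.
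\item[(b)] If neither formula is satisfiable, then $G$ is $\beta$-critical and $\alpha(G)=K-2$.
\item[(c)] Otherwise, $G$ is not $\beta$-critical.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:vcblock} to build disjoint blocks $B_1$ and $B_2$ from $\Phi$ with $\kappa=3$, and $B_3$ from $\Psi$ with $\kappa=2$. Let $k_1,k_2,k_3$ be their integers and $K=k_1+k_2+k_3$. To obtain $G$, add a perfect matching on the $18$ terminals with three edges between any two blocks. We call these nine edges \emph{links}.

An \emph{allocation} assigns each link to one of its two blocks and forbids the endpoint of the link in that block. A block is \emph{overloaded} if it receives more links than its capacity. A set spans no link exactly if it avoids the forbidden terminals of some allocation. By Lemma~\ref{lem:vcblock}(a), therefore,
\[
\alpha(G)=K-(\text{the least number of overloaded blocks in any allocation}).
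\]
The same formula holds after a link has been deleted. For an edge $e$ inside a block $B_i$, we will use the set $I_e$ from Lemma~\ref{lem:vcblock}(b). In that situation, we name the other two blocks $B_j$ and $B_l$ in such a way that the terminal in $I_e$, if there is one, is linked to $B_j$.

\medskip\noindent\emph{Case \textup{(a)}.}
The capacities are $(3,3,2)$. Their sum is less than nine, so $\alpha(G)\le K-1$. We show that $\alpha(G-e)\ge K$ for every edge $e$. This suffices because an edge deletion raises $\alpha$ by at most one.

Suppose that $e$ links $B_3$ to another block, by symmetry to $B_1$. Give the remaining two links between these blocks to $B_3$, the links between $B_1$ and $B_2$ to $B_1$, and those between $B_2$ and $B_3$ to $B_2$. Suppose next that $e$ links $B_1$ to $B_2$. Give the remaining two links between these blocks to $B_1$ and the links between $B_2$ and $B_3$ to $B_2$. Of the links between $B_1$ and $B_3$, give one to $B_1$ and two to $B_3$. In neither case is a block overloaded.

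Finally, let $e$ lie in $B_i$. If $I_e$ contains a terminal, give its link to $B_j$. Give all other links at $B_i$ to $B_i$. Of the links between $B_j$ and $B_l$, give one to $B_j$ and two to $B_l$. Then $B_j$ and $B_l$ receive at most two links each, so they have independent sets of sizes $k_j$ and $k_l$ without forbidden terminals. Together with $I_e$, these form an independent set of size $K$ in $G-e$.

\medskip\noindent\emph{Case \textup{(b)}.}
The capacities are $(1,1,1)$. Any two blocks share three links, so at least one of the two is overloaded. Hence every allocation overloads at least two blocks, and $\alpha(G)\le K-2$. We show that $\alpha(G-e)\ge K-1$ for every edge $e$.

If $e$ is a link, give each of its two blocks one of the remaining two links between them, and give all other links to the third block. Only the third block is overloaded.

If $e$ lies in $B_i$, give all links at $B_j$ to $B_j$, and give the links between $B_i$ and $B_l$ to $B_i$. The set $I_e$ contains no forbidden terminal. Add to it independent sets of size $k_j-1$ in $B_j$ and size $k_l$ in $B_l$ without forbidden terminals. The result has size $K-1$ and is independent in $G-e$.

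\medskip\noindent\emph{Case \textup{(c)}.}
The capacities are $(3,3,1)$ or $(1,1,2)$. Their sum is less than eight, so $\alpha(G-e)\le K-1$ for every link $e$. On the other hand, $B_2$ and $B_3$ have total capacity at least three. We can thus allocate the links between them without overloading either, and give all other links to $B_1$. Hence $\alpha(G)\ge K-1$, and deleting a link does not change $\alpha$.
\end{proof}

\begin{theorem}\label{thm:beta}
Recognizing $\beta$-critical graphs is \ThetaTwo-complete.
\end{theorem}

\begin{proof}
Membership was noted in Section~\ref{sec:model}. Since $\beta$ is additive over disjoint unions, a disjoint union is $\beta$-critical exactly if each of its members is. Given a list of pairs as in Lemma~\ref{lem:pairs}, apply Lemma~\ref{lem:vcpair} to each pair and output the disjoint union.
\end{proof}

\begin{corollary}\label{cor:beta}
Computing $\beta(G)$ is \NP-hard even if $G$ is promised to be $\beta$-critical.
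\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:vcpair} with $\Psi=\Phi$.
\end{proof}

The classical operation of splitting a vertex~\cite[Chapter~12]{LP} carries Theorem~\ref{thm:beta} over to sparse graphs. Appendix~\ref{app:sparse} contains the proof.

\begin{corollary}\label{cor:sparse}
For every fixed $g$, recognizing $\beta$-critical graphs is \ThetaTwo-complete on graphs of maximum degree at most three and girth at least $g$.
\end{corollary}

\section{Conclusion and Future Research}

Together with the result of Burjons et al.\ on $\beta$-vertex-criticality, our theorems show that criticality for Colorability and Vertex Cover is \ThetaTwo-complete under both edge deletion and vertex deletion. We have also settled the last case of neighborly help for these two problems: optimal solutions for one-edge-deleted subgraphs do not make Vertex Cover tractable unless $\mathrm{P}=\NP$.

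Several questions remain. Does Corollary~\ref{cor:chi} hold with the chromatic numbers $4$ and $5$? This would be best possible, since critical graphs with chromatic number at most $3$ are easy to recognize. Does Theorem~\ref{thm:help} survive if the oracle also solves all subgraphs with two edges deleted? Finally, a gadget that is critical in two different situations may also close the gap for domatic criticality~\cite{Spakowski}.

\appendix

\section{Full Proof of Theorem~\ref{thm:pre}}\label{app:pre}

\paragraph{A preliminary system.}
Take the output variables $x_1,\dots,x_r$, copies $x'_1,\dots,x'_r$, and the variables of $\Phi$. For the variables of $\Phi$, we read the value $1$ as true and all other values as false. For $a\in[q]^r$, let $E_a=\{x'_1=a_1,\dots,x'_r=a_r\}$. The nogoods are
\begin{itemize}
\item $\{x_i=c,\ x'_i=d\}$ for all $i\in[r]$ and all distinct $c,d\in[q]$,
\item $E_a$ for all $a\in[q]^r\setminus R_1$, and
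\item $E_a\cup F$ for all $a\in R_1\setminus R_0$, all clauses $C$ of $\Phi$, and all sets $F$ of literals that give each variable of $C$ one value and thereby falsify $C$.
\end{itemize}
Discard any variable that occurs in no nogood. The first group forces $x'_i=x_i$. The second excludes the tuples outside $R_1$, and the third permits a tuple in $R_1\setminus R_0$ exactly if the variables of $\Phi$ satisfy $\Phi$. So this system has property~(a). Let $M_1,\dots,M_m$ be its nogoods. We have $m\ge2$, and each $M_i$ is nonempty and contains at most one output variable.

\paragraph{Construction.}
Add variables $y_1,\dots,y_m$, and let $\pi_i=\{y_j=1\mid j\ne i\}$. The final system has the following nogoods in place of the $M_i$:
\begin{enumerate}
\item $M_i\cup\pi_i$ for all $i$;
\item $\{y_i=a,\ v=d\}\cup\pi_i$ for all $i$, all $a\ne1$, all literals $v=c$ in $M_i$, and all $d\ne c$;
\item $\{y_i=a,\ y_j=b\}$ for all $i<j$ and all $a,b\ne1$.
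\end{enumerate}
Its size is polynomial because $q$ and $r$ are fixed. Property~(c) is immediate.

\paragraph{Solutions.}
Consider a solution. By the nogoods of type~3, at most one $y_i$ differs from $1$. If one does, then all literals of $\pi_i$ are true. The nogoods of type~2 then force all literals of $M_i$ to be true, so $M_i\cup\pi_i$ is violated. Hence all $y_i$ equal $1$. For assignments with this property, no nogood of type 2 or~3 is violated, and $M_i\cup\pi_i$ is violated exactly if $M_i$ is. The solutions are therefore those of the preliminary system, extended by $y_1=\dots=y_m=1$. This proves~(a).

\paragraph{Violating a single nogood.}
If $N=M_i\cup\pi_i$, let $\tau_N$ set $y_i=2$ and make all literals of $\pi_i$ and $M_i$ true. If $N=\{y_i=a,\ v=d\}\cup\pi_i$, let $\tau_N$ make true all literals of $N$ and all literals of $M_i$ on variables other than $v$.

In both cases, $y_i$ is the only $y$-variable that differs from $1$. So no nogood of type~3 is violated, and neither is any nogood of type 1 or~2 with an index $j\ne i$, since $\pi_j$ contains $y_i=1$. It remains to consider the nogoods of types 1 and~2 with index $i$. In the first case, every variable of $M_i$ has the value listed in $M_i$, so none of type~2 is violated. In the second case, $v$ is the only variable that deviates from $M_i$. So the nogood of type~1 is not violated, and the values of $y_i$ and $v$ single out $N$ among those of type~2.

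If $N=\{y_i=a,\ y_j=b\}$, let $\tau_N$ make these two literals true and set all other $y$-variables to $1$. Every $\pi_l$ then contains a false literal, and $N$ is the only violated nogood of type~3.

Apart from the $y$-variables, each $\tau_N$ sets only variables of a single $M_i$, and hence at most one output variable. This proves~(b).\qed

\section{Full Proof of Lemma~\ref{lem:colblock}}\label{app:colblock}

We use the standard greedy argument for degree-bounded colorings; see, e.g.,~\cite{ERT}.

\paragraph{Greedy extension.}
\emph{Consider a proper partial $4$-coloring of a graph, and let $U$ be a connected set of uncolored vertices of degree at most four. If some $u\in U$ has degree at most three or has two neighbors of the same color, then the coloring extends to $U$.}

To see this, color the vertices in order of nonincreasing distance from $u$ within $U$. Each vertex other than $u$ still has an uncolored neighbor when its turn comes. So every vertex, including $u$, sees at most three colors.

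\paragraph{Construction.}
Apply Theorem~\ref{thm:pre} with $q=r=4$. Let $R_0$ consist of the tuples with four distinct entries and $R_1$ of those with at least three distinct entries. The graph $D$ has a clique $\{p_1,p_2,p_3,p_4\}$, called the \emph{palette}, and one vertex for each variable. Let $X=\{x_1,x_2,x_3,x_4\}$.

For each nogood $N=\{v_1=c_1,\dots,v_k=c_k\}$, add a tree $T_N$ consisting of a path $h_0,h_1,\dots,h_k$ and a leaf $g_j$ attached to $h_j$ for each $j\in[k]$; see Figure~\ref{fig:tree}. We label the edge $\{h_{j-1},h_j\}$ with a color $d_j$ and the edge $\{h_j,g_j\}$ with a color $f_j$. First choose $d_1,\dots,d_k$ in turn with $d_j\notin\{d_{j-1},c_{j-1},c_j\}$, and then choose $f_j\notin\{d_j,d_{j+1},c_j\}$. Undefined terms are ignored. Four colors suffice for these choices. As a result, the labels at each $h_j$ are distinct, and for $j\ge1$ they differ from $c_j$.

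Let $\Lambda(h_j)$ be the set of labels at $h_j$, and let $\Lambda(g_j)=\{f_j,c_j\}$. Join each tree vertex $w$ to all $p_c$ with $c\notin\Lambda(w)$, and join $g_j$ to $v_j$. There are no further edges. Every tree vertex now has degree exactly four in $D$. Property~(a) holds because every variable occurs in a nogood.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=2cm,y=1.3cm,
  vertex/.style={draw,circle,minimum size=7mm,inner sep=0pt},font=\small]
\node[vertex] (h0) at (0,2) {$h_0$};
\foreach \j in {1,2,3}{
  \node[vertex] (h\j) at (\j,2) {$h_{\j}$};
  \node[vertex] (g\j) at (\j,1) {$g_{\j}$};
  \node[vertex,fill=gray!20] (v\j) at (\j,0) {$v_{\j}$};
  \draw (h\j) -- node[right] {$f_{\j}$} (g\j);
  \draw[dashed] (g\j) -- (v\j);
}
\draw (h0) -- node[above] {$d_1$} (h1);
\draw (h1) -- node[above] {$d_2$} (h2);
\draw (h2) -- node[above] {$d_3$} (h3);
\end{tikzpicture}
\caption{The tree for a nogood with three literals and its edges to the variable vertices (shaded). Edges to the palette are not drawn.}\label{fig:tree}
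\end{figure}

\paragraph{Colorings of $D$.}
Give each $p_c$ the color $c$, and color the variable vertices according to any assignment. A tree vertex $w$ can then receive only colors from $\Lambda(w)$. We claim that the coloring extends to $T_N$ exactly if $N$ is not violated.

If $N$ is violated, then each $v_j$ has the color $c_j$, so $g_j$ must have the color $f_j$. The vertex $h_0$ must have the color $d_1$, and by induction $h_j$ must have the color $d_{j+1}$ for all $j<k$. No color from $\Lambda(h_k)=\{d_k,f_k\}$ is left for $h_k$.

If $N$ is not violated, then some $v_j$ does not have the color $c_j$. Give this color to $g_j$. Since $c_j\notin\Lambda(h_j)$, the vertex $h_j$ now has two neighbors of the same color, namely $g_j$ and $p_{c_j}$. The tree $T_N-g_j$ is connected, so greedy extension applies. This proves the claim.

There are no edges between different trees. Up to renaming the colors, the $4$-colorings of $D$ thus restrict precisely to the solutions of the system. The color tuples on $X$ are therefore those in $R_1$ if $\Phi$ is satisfiable and those in $R_0$ otherwise. For each position, $R_1$ contains a tuple with exactly three distinct entries in which the entry at that position is unique. This proves~(b).

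\paragraph{Colorings after deleting an edge.}
Every edge $e$ of $D$ either has an endpoint in some tree $T_N$ or lies in the palette.

In the first case, give each $p_c$ the color $c$. Extend $\tau_N$ to a total assignment that is constant on $X$, which is possible because $\tau_N$ sets at most one output variable. Only $N$ is violated, so all trees other than $T_N$ can be colored. Each component of $T_N-e$ contains an endpoint of $e$, and this endpoint has degree three in $D-e$. Greedy extension colors these components.

In the second case, let $e=\{p_a,p_b\}$. Give $p_b$ and all variable vertices the color $a$, and give each other $p_c$ the color $c$. The color $b$ is unused so far. In every tree, give it to the two nonadjacent leaves $h_0$ and $g_1$. The rest of the tree is connected and contains their common neighbor $h_1$, so greedy extension applies again.

In both cases, the coloring is constant on $X$. This proves~(c).\qed

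\section{Full Proof of Corollary~\ref{cor:sparse}}\label{app:sparse}

To \emph{split} a vertex $v$ of a graph $G$, partition its neighbors into sets $A'$ and $A''$, and replace $v$ by a path $v',w,v''$ in which $v'$ is adjacent to $A'$ and $v''$ is adjacent to $A''$. Call the result $G^*$.

We have $\alpha(G^*)=\alpha(G)+1$, even if $A'$ or $A''$ is empty. Indeed, an independent set of $G$ grows by one if we replace $v$ by $v'$ and $v''$, or add $w$ when $v$ is absent. Conversely, if an independent set of $G^*$ contains both $v'$ and $v''$, we replace them by $v$. Otherwise it contains at most one of the three new vertices, which we remove.

Now let $A'$ and $A''$ be nonempty. We claim that $G^*$ is $\beta$-critical exactly if $G$ is. For an edge $e$ inherited from $G$, the graph $G^*-e$ arises from $G-e$ by splitting $v$. So deleting $e$ raises $\alpha$ in $G^*$ exactly if it does so in $G$. It remains to treat the two new edges when $G$ is $\beta$-critical. Choose $u\in A''$ and a set of $\alpha(G)+1$ vertices of $G$ that spans only $\{u,v\}$. Replacing $v$ by $v'$ and $w$ gives a set of $\alpha(G^*)+1$ vertices of $G^*$ that spans only $\{v',w\}$. The edge $\{v'',w\}$ is symmetric, and the claim follows.

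Splitting a vertex of degree $d\ge4$ with $|A'|=2$ replaces it by vertices of degrees $3$, $2$, and $d-1$, and leaves all other degrees unchanged. Polynomially many splits thus bring the maximum degree down to at most three. If an edge $\{u,v\}$ lies on a cycle, then splitting $v$ with $A'=\{u\}$ is permitted and subdivides this edge twice. Doing so $g$ times for each such edge makes the girth at least $g$ and keeps the degree bound. This reduces the problem of Theorem~\ref{thm:beta} to the restricted one.\qed

\end{document}
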